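# Bounds on meson dominance in weak interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meson dominance is studied in QCD with many colors, without truncating the spectrum. Current algebra makes the axial couplings of a pseudoscalar meson the components of a unit vector, for any quark masses, and fixes the scalar products of such vectors. Two inequalities follow. One limits the contribution of all mesons omitted from a pole model. The other limits flavor symmetry breaking in terms of $1-f_+^2(0)$. For massless $u$ and $d$ quarks they enclose the entire leading-order amplitude of $P^+\to\pi^+\ell^+\ell^-$, with $P=K,D,D_s$, between limits that contain no free parameter. The $a_1$ diagram once proposed for these decays cancels. For the kaon, radiative leptonic decay data give $|a_+|=0.73\pm0.06$, and the relative slope of the form factor is at most 0.52 at the origin and 0.83 at the end of the spectrum. The measured slope, about 1.26, cannot be reached by adding resonances. Limits are also obtained for semileptonic form factors, for charm decays, and for terms so far neglected in $K_S\to\pi^0\ell^+\ell^-$.

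## I. INTRODUCTION

Vector meson dominance [1] replaces a hadronic current by the lightest mesons that it can create. Lichard [2] applied this idea systematically to the weak currents, under the name of meson dominance (MD). His most striking result was a parameter-free rate for $K^+\to\pi^+e^+e^-$, obtained from one annihilation diagram with an $a_1$ meson. He concluded that weak annihilation may be more important than had been thought, and left the systematic error of the method open.

The kaon decay has since been measured precisely [3]. Chiral and dispersive representations describe its spectrum with fitted constants [4,5], and lattice QCD now gives evidence for the sign of its form factor [6]. D'Ambrosio and Knecht [7] expressed the $K\to\pi\ell^+\ell^-$ amplitudes for a large number of colors $N_c$ through two- and three-point functions. To evaluate the annihilation terms, they kept one vector meson per channel and neglected the excited kaons. For charmed mesons, Bansal, Khodjamirian, and Mannel [8] fitted resonance models to light-cone sum rules. Neither calculation bounds what it omits.

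The unitarity bounds on form factors [9] cannot fill this gap, because they become empty as $N_c\to\infty$. Albert, Kosva, and Rastelli [10], building on Ref. [11], obtained bounds that survive this limit, for the pion form factor with all quarks massless. They use the positivity of the scattering amplitude of massless pions, which does not cover a current that changes a strange or charmed quark.

We use instead the sum rules of Fubini, Furlan, Adler, and Weisberger [12], in Weinberg's collinear form [13]. They do not require a conserved current. It is known that their negative terms disappear at large $N_c$ [14], and they have been used to check the size of radial excitations [15]. What is new here, to our knowledge, is their combination with the vacuum polarization for arbitrary quark masses and for two different mesons, Eqs. (2.8) and (2.9), and the resulting limits on weak decays. The main ones are Eqs. (4.6) and (4.10).

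The inequalities are exact at $N_c=\infty$ under the assumptions of Sec. II A. To turn them into numbers we insert the physical values in Table I. The numbers therefore carry corrections of order $1/N_c$ and $m_\pi^2$, which we do not bound. We do not obtain the complete standard model amplitude at $N_c=3$.

In Sec. II we derive the inequalities. Section III treats the semileptonic form factors and Sec. IV the decays into a pion and a lepton pair. Section V contains the conclusions. The Ward identities are derived in the Appendix.

## II. MESON DOMINANCE WITH THE COMPLETE SPECTRUM

### A. Assumptions and notation

We assume the following.

1. The usual large-$N_c$ rules hold [16]. Matrix elements of products of color-singlet currents factorize. Connected amplitudes are meromorphic, and their poles are $q\bar q$ mesons.
2. The quark currents obey the equal-time current algebra.
3. The functions $\Phi_D(s)/s$, $h(q^2)$, and $f_+(t)/t$, defined below, tend to zero on a sequence of expanding circles in the complex plane.

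The condition on $\Phi_D$ says that meson Regge intercepts lie below one. The other two are weaker than the falloff expected from quark counting. For massless quarks, these conditions are no stronger than those of Ref. [10].

A planar amplitude depends on flavor only through the masses along its quark loop. We may therefore give different labels to the segments of the loop even when their masses coincide. Let $P$ be a pseudoscalar meson of flavor $q_1\bar q_3$, and define

$$
A^\mu=\bar q_2\gamma^\mu\gamma_5q_1,\qquad V^\nu=\bar q_3\gamma^\nu q_2,\qquad
\langle0|\bar q_3\gamma^\mu\gamma_5q_1|P(k)\rangle=if_Pk^\mu ,
\tag{2.1}
$$

with $f_P>0$. Choose a lightlike vector $n$ with $n\cdot k=1/2$. The axial current will always carry away a momentum $p=\omega n$. With $q=k-p$ we then have

$$
p^2=0,\qquad q^2=m_P^2-\omega,\qquad n\cdot q=\tfrac12 .
$$

Massless limits are taken after setting $p^2=0$.

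For every meson $M$ of flavor $q_2\bar q_3$, of any spin, we put

$$
\langle M(q)|\,n\cdot A\,|P(k)\rangle=iX_M,\qquad
\langle0|\,n\cdot V\,|M(q)\rangle=\tfrac12f_M .
\tag{2.2}
$$

Only helicity zero contributes, and time reversal allows us to take $X_M$ and $f_M$ real. The constant $f_M$ vanishes unless $M$ is a vector or a scalar, and it vanishes for scalars too if $m_2=m_3$. For a vector meson, $f_M$ is the usual decay constant and $X_M$ is the semileptonic form factor $A_0^{P\to M}(0)$.

### B. Sum rule for the axial couplings

Let $P'$ be a pseudoscalar of flavor $q_1'\bar q_3$, with current $A'^\mu=\bar q_2\gamma^\mu\gamma_5q_1'$ and couplings $X'_M$. Its momentum is $k'=q+p'$, where $p'=\omega'n$. With $s=q^2$ we have $\omega=m_P^2-s$, $\omega'=m_{P'}^2-s$, and $(k-k')^2=0$. Consider

$$
\Phi(s)=i\int d^4x\,e^{-ip'\cdot x}\,
\langle P'(k')|T\,n\cdot A'^\dagger(x)\;n\cdot A(0)|P(k)\rangle .
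$$

Its poles in $s$ are the mesons $M$. The crossed channel has the flavor of two quarks and two antiquarks, so it has no poles.

Current algebra gives (see the Appendix)

$$
\omega\omega'\,\Phi(s)=\omega\,\xi+\Phi_D(s)+\sigma,\qquad
\xi=\langle P'|\bar q_1'\,n\cdot\gamma\,q_1|P\rangle=f_+^{P\to P'}(0).
\tag{2.3}
$$

Here $\Phi_D$ is the same amplitude with the currents replaced by their divergences, and $\sigma$ does not depend on $s$. By assumption 3, $-s\,\Phi(s)\to\xi$ on the circles. Cauchy's theorem then gives

$$
\Phi(s)=\sum_M\frac{X'_MX_M}{m_M^2-s}.
$$

First take $P'=P$, for which $\xi=1$. As $s\to-\infty$, each factor $-s/(m_M^2-s)$ increases to one, so monotone convergence yields $\sum X_M^2=1$. The same holds for $X'$. The series $\sum X'_MX_M$ thus converges absolutely, and the limit can be taken term by term for $P'\neq P$ as well. We obtain

$$
\sum_MX_M^2=\sum_MX_M'^2=1,\qquad \sum_MX'_MX_M=\xi .
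\tag{2.4}
$$

No expansion in the quark masses has been made.

### C. Pole expansion and its error

The amplitudes needed below are all contained in

$$
T^{\mu\nu}=i\int d^4x\,e^{iq\cdot x}\langle0|T\,V^\nu(x)A^\mu(0)|P(k)\rangle,
\qquad h(q^2)=-2i\,n_\mu n_\nu T^{\mu\nu}.
\tag{2.5}
$$

Equation (2.2) fixes the residues of $h$, and assumption 3 excludes a subtraction. Hence

$$
h(q^2)=\sum_Mu_MX_M,\qquad u_M=\frac{f_M}{m_M^2-q^2}.
\tag{2.6}
$$

This is MD with every meson included. For real $q^2$ away from the poles, it is the scalar product of the unit vector $X$ with a vector $u$ of squared length

$$
\chi(q^2)=\sum_M\frac{f_M^2}{(m_M^2-q^2)^2}.
\tag{2.7}
$$

For $m_2=m_3$, $\chi$ is the derivative of the vacuum polarization of one flavor with unit charge. It is finite and known independently of any weak decay.

Suppose that a model keeps a set $S$ of mesons. The Cauchy–Schwarz inequality for the remaining components gives

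$$
\boxed{\;\Big(h-\sum_{M\in S}u_MX_M\Big)^2\le
\Big(\chi-\sum_{M\in S}u_M^2\Big)\Big(1-\sum_{M\in S}X_M^2\Big).\;}
\tag{2.8}
$$

No mass or coupling of an omitted meson appears on the right. For empty $S$ the bound reads $h^2\le\chi$.

Now compare the functions $h_P$ and $h_{P'}$, which contain the same vector $u$. By Eq. (2.4), the vector $Y=X-\xi X'$ is orthogonal to $X'$ and has squared length $1-\xi^2$. Therefore

$$
h_P-\xi h_{P'}=u\cdot Y=(u-h_{P'}X')\cdot Y .
$$

The vector in parentheses has squared length $\chi-h_{P'}^2$, and so

$$
\boxed{\;(h_P-\xi\,h_{P'})^2\le(1-\xi^2)\,(\chi-h_{P'}^2).\;}
\tag{2.9}
$$

By the Ademollo–Gatto theorem [17], $1-\xi^2$ is of second order in $m_1-m_1'$. Equation (2.9) thus limits a first-order breaking of flavor symmetry by a known second-order one, and it holds to all orders.

Neither bound can be improved using only the quantities that appear in it. Equality holds when the unknown part of $X$ is parallel to the corresponding part of $u$, which Eq. (2.4) allows.

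## III. PROCESSES WITH A PION AT THE $P$–$P$–$V$ VERTEX

Let $q_1$ and $q_2$ be massless, so that the $q_1\bar q_2$ ground state is a pion. The mass of $q_3$ is arbitrary. We write $t=q^2$ and

$$
\langle\pi(p)|V^\nu|P(k)\rangle=-f_+(t)(k+p)^\nu-f_-(t)\,q^\nu ,
$$

where the minus sign appears because $V$ acts on the antiquark. Contraction of the axial Ward identity (A3) with $n_\nu$ gives

$$
(m_P^2-t)\,h(t)=f_P-f_\pi\,[f_+(t)+f_-(t)].
\tag{3.1}
$$

At $t=m_P^2$ this is the Callan–Treiman relation [18]. If $q_3$ is also massless, it expresses $h$ through the pion electromagnetic form factor,

$$
h_\pi(t)=f_\pi\,\frac{F_\pi(t)-1}{t}.
\tag{3.2}
$$

The combination $m_P^2f_++tf_-$ has no vector poles. Together with Eq. (3.1), this fixes the pole term of $f_+$ at a vector meson $V$ to be $m_V^2f_VX_V/[f_\pi(m_V^2-t)]$. One subtraction gives

$$
f_+(t)=f_+(0)+\frac{t}{f_\pi}\sum_Vu_VX_V .
$$

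The semileptonic formulas of Ref. [2] keep only the lightest vector meson $V_0$. The argument that led to Eq. (2.8) limits the rest:

$$
\Big|f_+(t)-f_+(0)-\frac{t}{f_\pi}u_{V_0}X_{V_0}\Big|
\le\frac{|t|}{f_\pi}\sqrt{\big(\chi_T-u_{V_0}^2\big)\big(1-X_{V_0}^2\big)} .
\tag{3.3}
$$

Here $\chi_T$ is the sum (2.7) restricted to vector mesons. The result applies to the $K\to\pi$, $D\to\pi$, and $B\to\pi$ transitions. Since $\chi_T$ and $f_\pi^2$ are both of order $N_c$, it stays finite as $N_c\to\infty$.

For $P=\pi$, with no pole retained, the limit $t\to0$ gives $f_\pi\langle r_\pi^2\rangle/6\le\sqrt{\chi(0)}$. This special case is the bound $|\tilde b_1|\le\sqrt2$ of Ref. [10], which checks our normalization.

## IV. MESON DOMINANCE AND THE DECAYS $P\to\pi\ell^+\ell^-$

### A. Sum of the annihilation diagrams

Let $P^+=Q\bar q$, where $(Q,q)$ is $(u,s)$, $(c,d)$, or $(c,s)$, and set $m_u=m_d=0$. The weak operator is

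$$
\frac{G_F}{\sqrt2}\,V_{ud}V_{Qq}^*\,
[\bar q\gamma^\mu(1-\gamma_5)Q]\,[\bar u\gamma_\mu(1-\gamma_5)d].
$$

At fixed 't Hooft coupling, its Wilson coefficient tends to one as $N_c\to\infty$. Its factorized matrix element for $P^+\to\pi^+\gamma^*$ is of order $N_c$. Operator mixing, penguin contractions, and nonfactorizable terms contribute at order one or less. The annihilation diagrams singled out in Ref. [2] are therefore the whole leading-order amplitude.

The photon can be emitted on either side of the weak vertex. Emission on the pion side is proportional to

$$
f_P\,k_\mu\int d^4x\,e^{iq\cdot x}
\langle\pi^+(p)|T\,j_{\rm em}^\nu(x)\,\bar u\gamma^\mu(1-\gamma_5)d(0)|0\rangle .
$$

The $\bar ud$ current carries momentum $k$ and is conserved. Only its commutator with $j^\nu_{\rm em}$ survives, and gives a constant multiple of $f_Pf_\pi p^\nu$. This use of current conservation is familiar from radiative $B$ decays [19].

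Emission on the side of $P$ involves $f_\pi p_\mu T^{\mu\nu}$. The vector part of the weak current drops out, because its Levi-Civita tensor vanishes on contraction with $p_\mu$. For $m_2=m_3$ we have $q_\nu T^{\mu\nu}=-if_Pk^\mu$, see Eq. (A2). Since $p\cdot k=p\cdot q$, the general solution is

$$
p_\mu T^{\mu\nu}=-i\left\{f_Pp^\nu+2h(q^2)\,[q^2p^\nu-(p\cdot q)\,q^\nu]\right\}.
\tag{4.1}
$$

The coefficient of the square bracket is identified by contracting with $n_\nu$.

A photon on the $q$ line corresponds to $(q_1,q_2,q_3)=(Q,q,q)$, and we call its function $h_q$. A photon on the $Q$ line corresponds, by charge conjugation, to $(q,Q,Q)$ with an extra minus sign, and we call its function $h_Q$. With the quark charges included, the sum is

$$
i\left\{f_Pp^\nu+2H(q^2)\,[q^2p^\nu-(p\cdot q)\,q^\nu]\right\},
\qquad H=\tfrac23h_Q+\tfrac13h_q .
\tag{4.2}
$$

The total amplitude is transverse to $q$, while $p\cdot q\ne0$. The terms $f_Pf_\pi p^\nu$ from the two sides must therefore cancel. Up to a phase,

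$$
{\cal M}=\frac{G_F}{\sqrt2}V_{ud}V^*_{Qq}\,e^2f_\pi H(q^2)\,(k+p)_\nu\,\bar u_\ell\gamma^\nu v_\ell ,
\tag{4.3}
$$

$$
\frac{d\Gamma}{dq^2}=\frac{G_F^2\alpha^2|V_{ud}V_{Qq}|^2f_\pi^2}{24\pi m_P^3}\,
\lambda^{3/2}(m_P^2,m_\pi^2,q^2)\,\frac{\beta(3-\beta^2)}{2}\,H^2(q^2),
\tag{4.4}
$$

where $\lambda$ is the triangle function and $\beta^2=1-4m_\ell^2/q^2$.

The $a_1$ diagram of Ref. [2] has its photon on the pion side. It is canceled by the other structure-dependent terms on that side, among them the pion pole with $F_\pi-1$, which is absent for a pointlike pion. For comparison, the rate formula of Ref. [2] is Eq. (4.4) with

$$
H(q^2)=\frac{g_{a_1\rho\pi}w_{a_1}}{2g_\rho^2}\,\frac{f_P}{f_\pi}\,
\frac{m_\rho^2}{m_\rho^2-q^2},
\tag{4.5}
$$

where the first factor equals $0.177\ {\rm GeV}^{-1}$ for the couplings used there.

### B. Decay $K^+\to\pi^+\ell^+\ell^-$

Here $H=\frac23h_u+\frac13h_s$. The function $h_u$ has $q_1=s$ and massless $q_2,q_3$, so replacing $s$ by $d$ turns it into $h_\pi$. We apply Eq. (2.9) to $h_u$, with $\xi=f_+^{K\to\pi}(0)$, and Eq. (2.8) to $h_s$. Labeling $\chi$ by the flavor, we find

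$$
\boxed{\;\Big|H-\tfrac23\,\xi\,h_\pi\Big|\le
\tfrac23\sqrt{(1-\xi^2)(\chi_u-h_\pi^2)}+\tfrac13\sqrt{\chi_s}\;}
\tag{4.6}
$$

at every real $q^2$ away from the poles, with $h_\pi$ given by Eq. (3.2). All vector mesons, all excited kaons, and all orders in $m_s$ are included.

At $q^2=0$, Table I gives $h_\pi=0.242\ {\rm GeV}^{-1}$ and, in the same units,

$$
0.155\le h_u\le0.314,\qquad |h_s|\le0.256,\qquad 0.018\le H\le0.295 .
\tag{4.7}
$$

The position of $H$ in this interval can be measured, because the same tensor governs $K^+\to\ell^+\nu\,e^+e^-$. Contract its standard decomposition [20] with the $\ell\nu$ momentum $p$ at $p^2=0$. The terms with the form factors $F_V$, $F_A$, and $H_2$ vanish. What remains is

$$
f_Kp^\nu+\frac{H_1}{m_K}\,[q^2p^\nu-(p\cdot q)\,q^\nu].
$$

Comparison with Eq. (4.2) shows that

$$
H(q^2)=\frac{H_1(q^2,\,p^2=0)}{2m_K}.
\tag{4.8}
$$

Experiments denote $H_1(0,0)$ by $R$. The result $R=0.227\pm0.019$ [21] gives $H(0)=0.230\pm0.019\ {\rm GeV}^{-1}$, inside the interval (4.7). Equation (4.5) happens to give $0.21\ {\rm GeV}^{-1}$, close to the true sum of the annihilation diagrams.

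The customary form factor [4], in units of $G_Fm_K^2$, is

$$
W(z)=a_++b_+z+W^{\pi\pi}(z),\qquad z=q^2/m_K^2 .
$$

The pion loop $W^{\pi\pi}$ is subleading in $1/N_c$. Equation (4.3) gives

$$
|W|=\kappa|H|,\qquad \kappa=8\sqrt2\,\pi^2|V_{ud}V_{us}|f_\pi=3.175\ {\rm GeV}.
\tag{4.9}
$$

At leading order, then, $|a_+|\le0.94$ from Eq. (4.7) alone, and $|a_+|=0.73\pm0.06$ with the measured $R$.

### C. Dilepton mass spectrum

For $0\le q^2<m_\rho^2$, differentiation of Eq. (2.6) gives

$$
\frac{dh}{dq^2}=\sum_Mw_M\,u_M(0)\,X_M,\qquad w_M=\frac{m_M^2}{(m_M^2-q^2)^2}.
$$

The weight $w_M$ decreases with $m_M$, and the $\rho$ is the lightest vector meson. Thus $0<w_M\le w_\rho$, or $|w_M-w_\rho/2|\le w_\rho/2$. We subtract $w_\rho h(0)/2$, apply the Cauchy–Schwarz inequality, and add the two flavors:

$$
\boxed{\;\Big|\frac{dH}{dq^2}-\frac{w_\rho}{2}H(0)\Big|\le\frac{w_\rho}{2}\,B,\qquad
B=\tfrac23\sqrt{\chi_u(0)}+\tfrac13\sqrt{\chi_s(0)} .\;}
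\tag{4.10}
$$

With $B=0.3565\ {\rm GeV}^{-1}$ and the central value of $H(0)$,

$$
\left|\frac{W'(z)}{W(0)}\right|\le\frac{m_K^2w_\rho}{2}\Big(1+\frac{B}{H(0)}\Big)=
\begin{cases}0.52,& q^2=0,\\ 0.83,& q^2=(m_K-m_\pi)^2 .\end{cases}
\tag{4.11}
$$

Lowering $R$ by one standard deviation changes these numbers to 0.55 and 0.87. They do not depend on an overall Wilson coefficient.

The NA62 Collaboration [3] finds $a_+=-0.575\pm0.013$ and $b_+=-0.722\pm0.043$, with the pion loop already separated. Their ratio is 1.26, with an error of about 0.1, and the second solution of the fit has a much larger ratio. The measured slope exceeds the limit (4.11) over the whole spectrum.

The conclusion does not rest on $R$. If $H(0)$ is instead adjusted to the measured $a_+$, Eq. (4.10) gives $|W'|\le0.35$ at the origin and $|W'|\le0.56$ throughout. With the inputs of Table I, no sum of annihilation diagrams that respects the assumptions of Sec. II A reproduces both $a_+$ and $b_+$.

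The rate can be enclosed in the same way. Write $W(z)=W(0)[1+z\,x(z)]$. Repeating the argument with the weights $1/(m_M^2-q^2)$ gives

$$
\Big|x-\frac{m_K^2}{2(m_\rho^2-q^2)}\Big|\le\frac{m_K^2}{2(m_\rho^2-q^2)}\,\frac{B}{H(0)},
$$

so that $-0.15<x<0.66$ in the decay region. For constant $x$, the electron branching fraction is $a_+^2(59.2+16.0\,x+1.73\,x^2)\times10^{-8}$ [4]. The integrand increases with $x$ at each $z$, and therefore

$$
3.0\times10^{-7}<{\cal B}(K^+\to\pi^+e^+e^-)<3.8\times10^{-7},
\tag{4.12}
$$

with a common error of 17% from $R$. The experimental value is $(3.00\pm0.09)\times10^{-7}$ [22].

This agreement does not show that the $1/N_c$ terms are small. The slope requires large ones. In addition, the color-exchanged operator, whose coefficient $C_1$ is of order $1/N_c$, nearly cancels the leading term when $C_1$ is given its physical value [7].

### D. Decay $K_S\to\pi^0\ell^+\ell^-$

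D'Ambrosio and Knecht predict $a_S=0.92$ for the form factor of this decay at the origin, and hence constructive interference in $K_L\to\pi^0\ell^+\ell^-$ [7]. At $m_\pi=0$, Eq. (4.1), the axial Ward identity, and isospin turn the annihilation bracket in their Eq. (23) into $f_\pi(h_u-h_s)/2$. Its contribution to $a_S$ is

$$
-\tfrac13\,\kappa\,C_1\,\Delta,\qquad \Delta=h_u(0)-h_s(0).
$$

Their single-pole form factors, together with the neglect of excited kaons, amount to $\Delta=f_K(m_\rho^{-2}-m_\phi^{-2})=0.11\ {\rm GeV}^{-1}$.

Both approximations can now be removed. We have

$$
\Delta=3\,[h_u(0)-H(0)]=\tfrac32\,[H(0)-h_s(0)].
$$

Using Eq. (4.7) and the one-standard-deviation range of $H(0)$, we get

$$
-0.07\ {\rm GeV}^{-1}\le\Delta\le0.31\ {\rm GeV}^{-1}.
\tag{4.13}
$$

All the terms omitted from this bracket therefore shift $a_S$ by at most $0.22\,|C_1|$, about 0.13 for $|C_1|=0.6$. They cannot reverse the predicted sign. The other ingredients of Ref. [7] are not tested by this argument.

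### E. Decays of charmed mesons

For $D^+\to\pi^+\ell^+\ell^-$ we use Eq. (2.8) with no pole retained. For $D_s^+\to\pi^+\ell^+\ell^-$ we retain the $\phi$, whose coupling $X_\phi=A_0^{D_s\to\phi}(0)$ is known from lattice QCD [23]. This gives

$$
|h_s(0)-0.150\ {\rm GeV}^{-1}|\le0.097\ {\rm GeV}^{-1}.
$$

Between $q^2=0$ and the lightest pole $m_0^2$ of a channel, $|u_M(q^2)|\le|u_M(0)|/(1-q^2/m_0^2)$. Hence, in ${\rm GeV}^{-1}$,

$$
|H_{D}|\le\frac{0.1355}{1-q^2/m_\rho^2}+\frac{0.0424}{1-q^2/m_{J/\psi}^2},\qquad
|H_{D_s}|\le\frac{0.0824}{1-q^2/m_\phi^2}+\frac{0.0424}{1-q^2/m_{J/\psi}^2}.
\tag{4.14}
$$

As Table II shows, the model (4.5) violates both limits. In the $D_s$ case it does so by a factor of 2.7 in the amplitude.

Consider the window $\sqrt{q^2}<0.525$ GeV used by LHCb [24]. We insert Eq. (4.14) into Eq. (4.4), with $\lambda^{1/2}\le m_P^2-q^2$ and $\beta(3-\beta^2)\le2$. The resulting limit increases with $q^2$. Its value at the upper edge, multiplied by the length of the window, gives for either lepton

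$$
{\cal B}_{\rm low}(D^+\to\pi^+\ell^+\ell^-)\le1.5\times10^{-8},\qquad
{\cal B}_{\rm low}(D_s^+\to\pi^+\ell^+\ell^-)\le4.6\times10^{-8}.
\tag{4.15}
$$

Unlike the estimates of Ref. [8], these limits need no quark–hadron duality and no model of the excited states. They are leading-order results, however. At the same order ${\cal B}(D_s^+\to\phi\pi^+)$ is 2.1%, against the measured 4.5% [22], so corrections of a factor of two in the rates should be allowed for.

## V. CONCLUSIONS AND COMMENTS

At $N_c=\infty$, the error of MD in the amplitudes considered here can be bounded without knowing the excited mesons. The vacuum polarization limits their couplings to the vector current, and current algebra limits their couplings to the decaying meson. The main consequences are these.

- The annihilation diagrams of Ref. [2] are the leading term of $P^+\to\pi^+\ell^+\ell^-$, and for the kaon they have the observed order of magnitude. Their sum comes from emission on the side of the initial meson, while the $a_1$ diagram cancels.
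- The kaon amplitude obeys Eq. (4.6) and its slope obeys Eq. (4.10). The measured slope lies outside the allowed range, so the defect of MD in this decay cannot be blamed on omitted resonances.
- The terms omitted from the annihilation part of $K_S\to\pi^0\ell^+\ell^-$ are too small to change the sign predicted in Ref. [7].
- The leading-order charm amplitudes obey Eq. (4.14), which excludes those of Ref. [2].

At finite $N_c$, the weak operator no longer factorizes, and Eq. (2.4) acquires negative terms from the crossed channel. We have no bound on either effect. The second can be examined separately, because $h_u$ and $h_s$ are the contributions of single quark lines to the form factor $H_1$, which has now been computed on the lattice [20]. Resolving it by flavor at $p^2=0$ would test Eq. (4.7) directly at $N_c=3$.

## APPENDIX: WARD IDENTITIES

For matrices $\Gamma,\Gamma'$ in spin and flavor, we use

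$$
\delta(x^0)\,[\psi^\dagger\Gamma\psi(x),\psi^\dagger\Gamma'\psi(0)]
=\delta^4(x)\,\psi^\dagger[\Gamma,\Gamma']\psi .
$$

The $c$-number Schwinger terms do not enter our connected matrix elements. We write $D=\partial\cdot A$ and $D'=\partial\cdot A'$.

Let $\Phi^{\mu\nu}$ be the amplitude of Sec. II B before contraction with $n_\mu n_\nu$. Integration by parts and a translation give

$$
p'_\mu\Phi^{\mu\nu}=\langle P'|\bar q_1'\gamma^\nu q_1|P\rangle
+\int d^4y\,e^{ip\cdot y}\langle P'|T\,D'^\dagger(0)A^\nu(y)|P\rangle .
\tag{A1}
$$

For $P'=P$ the commutator also contains $\bar q_2\gamma^\nu q_2$, which has no planar matrix element in $P$.

Now contract with $p_\nu=\omega n_\nu$. The left side becomes $\omega\omega'\Phi$. The first term on the right becomes $\omega\xi$, since $n\cdot(k+k')=1$ and $n\cdot(k-k')=0$. The second becomes $\Phi_D$ plus the matrix element $\sigma$ of the equal-time commutator of $A^0$ with $D'^\dagger$. This commutator is a local scalar density taken at $(k-k')^2=0$, so $\sigma$ is independent of $s$. This proves Eq. (2.3).

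For $m_2=m_3$ the current $V$ is conserved, and the equal-time commutator of $V^0$ with $A^\mu$ is $\bar q_3\gamma^\mu\gamma_5q_1$. Therefore

$$
q_\nu T^{\mu\nu}=-if_Pk^\mu .
\tag{A2}
$$

The axial identity is

$$
p_\mu T^{\mu\nu}=if_Pk^\nu-\int d^4y\,e^{ip\cdot y}\langle0|T\,V^\nu(0)D(y)|P\rangle .
$$

When $m_1,m_2\to0$, the divergence $D$ contributes only through the pion pole. The pole factor $f_\pi m_\pi^2/(m_\pi^2-p^2)$ equals $f_\pi$ at $p^2=0$, and so

$$
p_\mu T^{\mu\nu}=if_Pk^\nu+if_\pi\langle\pi(p)|V^\nu|P(k)\rangle .
\tag{A3}
$$

## TABLES

**TABLE I.** Input values. Masses, lifetimes, and quark mixing elements are from Ref. [22].

| Quantity | Value | Source |
|---|---|---|
| $\chi_u(0)=\chi_d(0)$ | $0.1653\ {\rm GeV}^{-2}$ | [25] |
| $\chi_s(0)$ | $0.0657\ {\rm GeV}^{-2}$ | [25] |
| $\chi_c(0)$ | $0.00403\ {\rm GeV}^{-2}$ | [25] |
| $f_+^{K\to\pi}(0)$ | 0.9698 | [26] |
| $f_\pi,\ f_K,\ f_D,\ f_{D_s}$ | 130.2, 155.7, 212, 250 MeV | [26] |
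| $\langle r_\pi^2\rangle^{1/2}$ | 0.659 fm | [22] |
| $f_\phi$ | 228 MeV | $\phi\to e^+e^-$ [22] |
| $A_0^{D_s\to\phi}(0)$ | 0.686 | [23] |

**TABLE II.** The amplitude $H(0)$ in ${\rm GeV}^{-1}$. The allowed ranges use the central values in Table I.

| Meson | Allowed range | $a_1$ model, Eq. (4.5) | From $R$ |
|---|---|---|---|
| $K^+$ | $[0.018,\ 0.295]$ | 0.21 | $0.230\pm0.019$ |
| $D^+$ | $[-0.178,\ 0.178]$ | 0.29 | |
| $D_s^+$ | $[-0.025,\ 0.125]$ | 0.34 | |
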